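\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ans}{\operatorname{Ans}}
\newcommand{\init}{\mathsf{Init}}
\newcommand{\Reduce}{\textsc{Reduce}}
\newcommand{\Sample}{\textsc{Sample}}
\newcommand{\Enum}{\textsc{Enum}}

\title[Counting and Sampling Answers under Updates]{Nondeterministic Queries on Trees:\\ Counting and Sampling Answers under Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

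\begin{document}

\begin{abstract}
We show that the answers of an MSO query on a tree can be counted approximately and sampled under updates, in time polynomial in a \emph{nondeterministic} automaton for the query and polylogarithmic in the tree. Preprocessing is quasi-linear in the tree. For queries of arity $k$, we maintain the number $N$ of answers up to a factor $1\pm\eps$, draw exactly uniform answers, and enumerate all answers in uniformly random order, with polynomial dependence on $k$ and $1/\eps$. For queries with free set variables, we maintain $\log N$ up to a factor $1\pm\eps$. The algorithms are randomized and tolerate an adaptive adversary. Earlier approximation schemes for nondeterministic automata were static. Our main tool is a bound on repeated sparsification: the relative error of $\log N$ grows with the height of a formula and does not depend on its size. The bound also applies to grammar-compressed trees.
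\end{abstract}

\maketitle

\section{Introduction}

A query can have far more answers than one can afford to compute. There are three standard ways to inspect such a result without materializing it: one can \emph{enumerate} the answers, \emph{count} them, or \emph{sample} them at random. If the data changes, one wants an index that supports these tasks and can be repaired quickly.

For monadic second-order (MSO) queries on trees, the first task is well understood. Kleest-Mei{\ss}ner, Marasus, and Niewerth~\cite{KMN} maintain a representation of the tree by a forest algebra formula of logarithmic height, and use it to enumerate answers with logarithmic update time. On top of the same representation, Amarilli et al.~\cite{ABMN} achieve a delay independent of the tree, with all bounds polynomial in a nondeterministic automaton for the query. Nondeterminism matters here. Regular expressions and projections produce nondeterministic automata, and removing the nondeterminism costs an exponential.

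No such result was known for the other two tasks. An answer may have one accepting run or exponentially many, so counting runs does not count answers. Exact counting is $\#$P-hard already on strings~\cite{AJ,FRUVV}. The existence of a fully polynomial randomized approximation scheme (FPRAS) was a long-standing question, settled by Arenas et al.\ for strings~\cite{ACJRa} and for trees~\cite{ACJRb}. To our knowledge, these schemes and their successors all have to start over after an update, and their time bounds are at least quadratic in the size $n$ of the data.

We show that counting and sampling are tractable under updates as well. Let $M$ be a nondeterministic automaton for a query, possibly with free set variables, and let $N$ be the current number of answers. In time $\poly(|M|,\log n,1/\eps)$ per update, we maintain an estimate $\widehat N$ that with high probability satisfies
\[
 N^{1-\eps}\;\le\;\widehat N\;\le\;N^{1+\eps},
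\]
together with a sampler of the same accuracy. A query of arity $k$ has $\log N\le k\log n$. Rescaling $\eps$ therefore gives a dynamic FPRAS with update time $\poly(|M|,k,\log n,1/\eps)$. In this case we can also sample exactly uniformly and enumerate in random order.

\subsection*{Previous Results on MSO Queries under Updates}

Table~\ref{tab:related} places our result among earlier ones. Balmin et al.~\cite{BPV} maintain Boolean queries, and Losemann and Martens~\cite{LM} extend this to enumeration. Exact aggregates can be maintained when the query is fixed~\cite{ABM}. On strings, Bourhis et al.~\cite{BCMR} support direct access, and thus counting and sampling, in time polynomial in an \emph{unambiguous} automaton. They also show that direct access cannot be extended to all nondeterministic automata unless $\mathrm{P}=\mathrm{NP}$.

\begin{table}[ht]
\small
\begin{tabular}{llll}
\toprule
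Task & Automaton & Update & Reference\\
\midrule
Boolean evaluation & nondeterministic & $\cO(\log^2 n)$ & \cite{BPV}\\
enumeration & nondeterministic & $\cO(\log n)$ & \cite{KMN,ABMN}\\
direct access (strings) & unambiguous & $\poly(\log n)$ & \cite{BCMR}\\
approximate counting, sampling & nondeterministic & recomputation & \cite{ACJRa,ACJRb,MdCa}\\
approximate counting, sampling & nondeterministic & $\poly(\log n)$ & this work\\
\bottomrule
\end{tabular}
\medskip
\caption{Dependence of the update time on the size $n$ of the data.}\label{tab:related}
\end{table}

\subsection*{Samples per State vs.\ Coverage Sketches}

The schemes of Arenas et al.\ keep random samples for each state and estimate unions in the style of Karp, Luby, and Madras~\cite{KLM}. Meel and de Colnet~\cite{MdCa,MdCb} obtain faster and more general schemes by building the samples of a gate from those of its inputs. Among static algorithms, theirs are the closest in spirit to ours. In all these schemes the number of samples grows with $n$.

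We keep one short weighted list per subformula. For every set of run signatures at once, it approximates the number of partial answers that admit one of these signatures. This number is a coverage function. That coverage functions have small sketches is due to Badanidiyuru et al.~\cite{BDFKNR}; see also Rafiey and Yoshida~\cite{RY}. Our Lemma~\ref{lem:reduce} is a version of their importance sampling argument.

\subsection*{Size vs.\ Height}

Combining summaries along a balanced tree is the merge-and-reduce method~\cite{BS,HM}. In its usual applications a merge is a union, and errors accumulate along one root-to-leaf path. Here a merge is a Cartesian product, so the errors of both operands multiply. A factor $1+\eta$ at each node then gives only the bound $(1+\eta)^n$ at the root. We prove the bound $N^{\cO(\eta h)}$, where $h$ is the height of the formula and $\eta\le 1/(16h^2)$. This allows sketches of polylogarithmic size.

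\subsection*{Further Related Work}

Gore et al.~\cite{GJKSM} gave a quasi-polynomial approximation scheme for context-free languages. Further polynomial schemes appear in~\cite{MCM,Est}. Random-order enumeration was studied for conjunctive queries by Carmeli et al.~\cite{CZBCKS}, and MSO enumeration on compressed forests by Lohrey and Schmid~\cite{LS}.

\subsection*{Contributions}

Section~\ref{sec:sketch} develops the sketches and their error bound for an abstract kind of circuit. Section~\ref{sec:dynamic} proves our main results on trees under updates, Theorems~\ref{thm:main} and~\ref{thm:arity}. Section~\ref{sec:static} gives two static consequences: an approximation scheme for $\log N$ on compressed trees, and a parallel FPRAS for string and tree automata. Section~\ref{sec:limits} shows that exact counts are conditionally out of reach even for unary queries, and that on compressed trees the factor $N^{\eps}$ cannot be replaced by a constant.

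\section{Preliminaries}

We work on a random access machine with fair coins. Logarithms are binary, and $0<\eps,\delta\le 1/2$. For $N\ge1$, we write $x\in N^{c\pm a}$ for $N^{c-a}\le x\le N^{c+a}$. Two sets \emph{meet} if they are not disjoint.

\subsection*{Trees, Formulas, Updates}

Trees are rooted, ordered, unranked, and labeled by a finite alphabet $\Sigma$. A \emph{forest} is a sequence of trees. A \emph{context} is a forest with one distinguished unlabeled leaf, the hole. Forest algebra~\cite{BW} has two operations. Concatenation $\oplus$ puts its operands side by side, and at most one of them may be a context. Application $\odot$ substitutes its right operand for the hole of its left operand.

A \emph{formula} is a binary tree of such operations. Each leaf is either a single node $a$ or a context $a_\Box$, which consists of a node whose only child is the hole. If a formula evaluates to a tree $T$, its leaves correspond to the nodes of $T$. We write $T_v$ for the forest or context described by the subformula at $v$.

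We allow the updates of~\cite{KMN}: relabeling a node, inserting a leaf next to a node, inserting a node between a node and all its children, and deleting a leaf or a node without siblings.

\begin{thm}[{\cite[Theorem 3.1]{KMN}}]\label{thm:formula}
A formula for a tree $T$ can be constructed in time $\cO(|T|)$ and maintained in time $\cO(\log|T|)$ per update, so that its height is always at most $10\log|T|+1$.
\end{thm}

\subsection*{Automata and Answers}

Let $\Gamma$ be a finite set with a distinguished \emph{blank} element. An \emph{annotation} $\alpha$ maps the nodes of a tree to $\Gamma$. It is written as the list of its non-blank nodes with their values, and its \emph{size} $|\alpha|$ is the length of this list.

An \emph{automaton} is a nondeterministic stepwise tree automaton~\cite{CNT} over $\Sigma\times\Gamma$. It is a tuple $M=(Q,\Sigma,\Gamma,\Delta,\init,q_I,q_F)$ with $\Delta\subseteq Q^3$ and $\init\colon\Sigma\times\Gamma\to2^Q$. We put $|M|=|Q|+|\Sigma|+|\Gamma|$.

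A \emph{run} on an annotated tree assigns to each node $v$ a triple $(\mathsf{pre}(v),\mathsf{self}(v),\mathsf{post}(v))\in\Delta$ as follows. Let $I\subseteq Q$ be the value of $\init$ on the label and annotation of $v$. If $v$ is a leaf, then $\mathsf{self}(v)\in I$. If $v$ has children $v_1,\dots,v_d$, then $\mathsf{pre}(v_1)\in I$, $\mathsf{pre}(v_{i+1})=\mathsf{post}(v_i)$ for $i<d$, and $\mathsf{self}(v)=\mathsf{post}(v_d)$. The run \emph{accepts} if the root has $\mathsf{pre}=q_I$ and $\mathsf{post}=q_F$. The set $M(T)$ of \emph{answers} consists of the annotations of $T$ that have an accepting run.

Every MSO query has such an automaton, where a node is annotated by the set of free variables that contain it~\cite{TW}. With $k$ free node variables, all answers have size at most $k$. The selecting automata of~\cite{KMN}, with selecting tuples $S\subseteq Q^k$, translate into this model with $\cO(|Q|\,|S|\,3^k)$ states. A state additionally stores the guessed tuple, the variables placed so far, and which of them are placed at the current node.

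\subsection*{Signatures and Behaviors}

Runs on forests and contexts are defined in the same way, except that the hole needs no transition from $\Delta$. The \emph{signature} of a run consists of the states before the first root and after the last root and, in a context, the states before and after the hole. The \emph{behavior} $\beta(\alpha)$ of an annotation of $T_v$ is the set of signatures of its runs. Thus $\alpha\in M(T)$ if and only if $(q_I,q_F)\in\beta(\alpha)$.

Behaviors compose as in the transition algebra of~\cite[Section 4]{KMN}. For each inner node of a formula there is a partial binary operation $\circ$ on signatures with the following property. If $\alpha$ consists of annotations $\alpha'$ and $\alpha''$ of the two operands, then
\[
 \beta(\alpha)=\beta(\alpha')\circ\beta(\alpha''),\qquad\text{where } B'\circ B''=\{x'\circ x''\mid x'\in B',\,x''\in B'',\,x'\circ x''\text{ is defined}\}.
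\]
The operation matches the states at the common boundary and forgets them. For example, $(q_1,q_2)\circ(q_2,q_3)=(q_1,q_3)$ for the concatenation of two forests.

\section{Sketching Behaviors}\label{sec:sketch}

This section uses only the way in which behaviors compose.

\begin{defi}
A \emph{circuit} is a finite acyclic system of gates. A gate $u$ has a finite set $X_u$ of \emph{signatures} and a finite set $\Omega_u$ of \emph{objects}. Each object $\alpha$ has a \emph{behavior} $\beta(\alpha)\subseteq X_u$.
\begin{itemize}
\item An \emph{input gate} lists its objects and their behaviors explicitly. Its height is $0$.
\item An \emph{inner gate} has a list of \emph{rules} $\rho=(u',u'',\circ)$, where $u',u''$ are gates and $\circ$ is a partial map from $X_{u'}\times X_{u''}$ to $X_u$. Its objects are all triples $(\rho,\alpha',\alpha'')$ with $\alpha'\in\Omega_{u'}$ and $\alpha''\in\Omega_{u''}$. Such a triple has behavior $\beta(\alpha')\circ\beta(\alpha'')$. The height of $u$ is one more than the largest height of a gate in its rules.
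\end{itemize}
A \emph{test} is a set $A\subseteq X_u$. Its \emph{answers} are $\Ans_u(A)=\{\alpha\in\Omega_u\mid\beta(\alpha)\text{ meets }A\}$, and $f_u(A)=|\Ans_u(A)|$.
\end{defi}

Throughout, $h\ge1$ bounds the height and $D$ bounds every $|X_u|$. Moreover, $b$ bounds the number of rules of an inner gate and the number of objects of an input gate. We will attach to each gate a \emph{sketch}, which yields an estimate $g_u(A)$ for every test, and define when a sketch is \emph{good}. The goal of the section is the following theorem.

\begin{thm}\label{thm:sketch}
Let $0<\eta\le1/(16h^2)$, and let $\tau$ be a suitable polynomial in $D$, $b$, $h$, $1/\eta$, and $\log(1/\delta)$.
\begin{enumerate}
\item[(a)] The sketch of an inner gate can be computed from the sketches of the gates in its rules in time $\tau$. Whatever these are, it is good with probability at least $1-\delta$.
\item[(b)] Suppose that all sketches are good, and let $N=f_u(A)$. If $N=0$, then $g_u(A)=0$. Otherwise $g_u(A)\in N^{1\pm4\eta h}$.
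\item[(c)] In the latter case, the procedure $\Sample(u,A)$ always returns an answer, and it returns each answer with probability in $N^{-1\pm8\eta h}$. Each call takes expected time at most $\tau$, excluding recursive calls.
\end{enumerate}
\end{thm}

\subsection{High Level Description of the Proof}

Fix a rule $(u',u'',\circ)$ and a test $A$ at its gate. For $B'\subseteq X_{u'}$ and $B''\subseteq X_{u''}$, define
\[
 A/B''=\{x\in X_{u'}\mid\{x\}\circ B''\text{ meets }A\},\qquad
 B'\backslash A=\{x\in X_{u''}\mid B'\circ\{x\}\text{ meets }A\}.
\]
The symbol $\backslash$ never denotes set difference in this article. We have
\begin{equation}\label{eq:res}
 B'\circ B''\text{ meets }A\iff B'\text{ meets }A/B''\iff B''\text{ meets }B'\backslash A .
\end{equation}
Once one operand is fixed, the condition on the other is therefore again a test. This is why it suffices to preserve the answer counts of tests. Section~\ref{sec:reduce} does so with few weighted behaviors, and Section~\ref{sec:sample} uses~\eqref{eq:res} to sample top-down.

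The error bound in Section~\ref{sec:error} rests on two facts. First, a sketch makes no error on a test with only one answer. The error of one sparsification is therefore at most $N^{2\eta}$. Second, the answer counts of the two recursive calls of the sampler have, on average, a product of at most about $N$. So $\log N$ is divided between the two operands, and each level of the circuit contributes a factor $N^{\cO(\eta)}$ in total.

\subsection{Computing Sketches}\label{sec:reduce}

An \emph{item} is a pair $(B,w)$ of a set of signatures and a \emph{weight} $w\in\{1,2,4,\dots\}$. The \emph{value} of a list of items on a test $A$ is the total weight of the items whose set meets $A$. The sketch $K_u$ is a list of items, and $g_u(A)$ is its value.

For an input gate, $K_u$ has one item $(\beta(\alpha),1)$ per object, so $g_u=f_u$. Such a sketch is always good. For an inner gate, we first form the \emph{product list}. It contains the item $(B'\circ B'',w'w'')$ for each rule $(u',u'',\circ)$, each $(B',w')\in K_{u'}$, and each $(B'',w'')\in K_{u''}$. We write $G_u(A)$ for its value. We obtain $K_u$ by applying Algorithm~\ref{alg:reduce} to the product list. The sketch is \emph{good} if, for all tests $A$,
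\begin{equation}\label{eq:good}
 (1-\eta)G_u(A)\le g_u(A)\le(1+\eta)G_u(A),\qquad\text{and } g_u(A)=1\text{ if }G_u(A)=1.
\end{equation}
This condition relates $K_u$ only to the sketches directly below it.

\begin{algorithm}[ht]
\caption{Shortening a list of items}\label{alg:reduce}
\begin{algorithmic}[1]
\Function{Reduce}{$(B_1,w_1),\dots,(B_m,w_m)$}
\State $\kappa\gets$ the least power of two that is at least $3\eta^{-2}(D+\ln(6/\delta))$
\For{each signature $x$ that occurs in some $B_i$}
\State $U_x\gets$ the largest power of two that is at most $W_x=\sum_{i:\,x\in B_i}w_i$
\EndFor
\For{each $i$ with $B_i\ne\emptyset$, independently}
\State $p_i\gets\min\{1,\ \kappa w_i/\min_{x\in B_i}U_x\}$
\If{$p_i\ge\delta/(3m)$} keep $(B_i,w_i/p_i)$ with probability $p_i$\label{line:cut}
\EndIf
\EndFor
\State \Return the kept items, truncated to the first $4\kappa D$
\EndFunction
\end{algorithmic}
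\end{algorithm}

\begin{lem}\label{lem:reduce}
For every product list, $\Reduce$ returns a list of at most $4\kappa D$ items, which satisfies~\eqref{eq:good} with probability at least $1-\delta$.
\end{lem}

\begin{proof}
Each $p_i$ is a power of two and at most $1$, so $w_i/p_i$ is a valid weight. We first ignore the threshold in Line~\ref{line:cut} and the truncation.

Fix a test $A$ and let $G=G_u(A)$. If $G=0$, then $g_u(A)=0$. If $G=1$, exactly one item meets $A$. It has weight $1$ and contains a signature $x$ with $U_x=1$, so it is kept unchanged.

In general, $g_u(A)$ is a sum of independent variables with total mean $G$. Items with $p_i=1$ contribute constants. If $p_i<1$ and $x\in B_i\cap A$, then item $i$ contributes at most $w_i/p_i\le U_x/\kappa\le G/\kappa$. Hence the variance is at most $G^2/\kappa$. For $G>0$, Bernstein's inequality gives
\[
 \Pr\bigl[\,|g_u(A)-G|>\eta G\,\bigr]\le2\exp(-\eta^2\kappa/3)\le e^{-D}\delta/3 .
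\]
There are at most $2^D$ tests, so~\eqref{eq:good} fails with probability at most $\delta/3$.

The expected number of kept items is
\[
 \sum_ip_i\le\sum_i\sum_{x\in B_i}\frac{\kappa w_i}{U_x}=\kappa\sum_x\frac{W_x}{U_x}\le2\kappa D .
\]
By Chernoff's bound, the truncation has an effect with probability at most $\exp(-2\kappa D/3)\le\delta/3$. The threshold has an effect with probability at most $m\cdot\delta/(3m)=\delta/3$.
\end{proof}

Every product list therefore has at most $m_0=b\cdot\max(b,4\kappa D)^2$ items. Weights can be very large, so we store their exponents. No weight returned by $\Reduce$ exceeds the total weight of its input. By induction on the height, all exponents are at most $(2^h-1)\log m_0$ and have polynomially many bits. We store a sum of weights exactly, by the positions of the ones in its binary expansion, of which there are at most $m_0$. By the threshold, each random decision needs $\cO(\log(m_0/\delta))$ coins. Thus $\Reduce$ runs in worst-case time $\tau$.

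\subsection{Sampling from Sketches}\label{sec:sample}

From now on we assume that all sketches are good. Algorithm~\ref{alg:sample} uses an item of the right operand as a temporary partner while it samples the left object. It then discards the partner and samples a right object that fits. Each call also returns the behavior of its result.

\begin{algorithm}[ht]
\caption{Sampling an answer of a test $A$ with $f_u(A)>0$}\label{alg:sample}
\begin{algorithmic}[1]
\Function{Sample}{$u,A$}
\If{$u$ is an input gate} \Return a uniform element of $\Ans_u(A)$
\EndIf
\State pick an item of the product list that meets $A$, proportionally to its weight\label{line:pick}
\State let it come from the rule $\rho=(u',u'',\circ)$ and the items $(B',w')$, $(B'',w'')$
\State $\alpha'\gets\Sample(u',A/B'')$
\State $\alpha''\gets\Sample(u'',\beta(\alpha')\backslash A)$
\State \Return $(\rho,\alpha',\alpha'')$
\EndFunction
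\end{algorithmic}
\end{algorithm}

To execute Line~\ref{line:pick}, we choose a uniform item among those that meet $A$. We accept it with probability equal to its weight divided by the largest weight among them, and otherwise repeat. This probability is a power of two, so the decision takes at most two coins in expectation. The expected number of rounds is at most $m_0$.

\begin{lem}\label{lem:support}
For every gate $u$ and test $A$, we have $g_u(A)>0$ if and only if $f_u(A)>0$. In this case $\Sample(u,A)$ is well defined and returns an element of $\Ans_u(A)$.
\end{lem}

\begin{proof}
We use induction on the height. The claim is clear for input gates. For a rule $(u',u'',\circ)$ of $u$, consider the following statements:
\begin{itemize}
\item $B'\circ B''$ meets $A$ for some items of $K_{u'}$ and $K_{u''}$;
\item $\beta(\alpha')\circ B''$ meets $A$ for some $\alpha'\in\Omega_{u'}$ and some item of $K_{u''}$;
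\item $\beta(\alpha')\circ\beta(\alpha'')$ meets $A$ for some $\alpha'\in\Omega_{u'}$ and $\alpha''\in\Omega_{u''}$.
\end{itemize}
They are equivalent by~\eqref{eq:res} and the hypothesis, applied first to $u'$ and then to $u''$. So $G_u(A)>0$ if and only if $f_u(A)>0$, and~\eqref{eq:good} transfers this to $g_u(A)$.

In the algorithm, $B'$ meets $A/B''$, so the first recursive call has an answer. For its result $\alpha'$, the set $B''$ meets $\beta(\alpha')\backslash A$ by~\eqref{eq:res}. Hence the second call has an answer too. By~\eqref{eq:res} again, the combined object lies in $\Ans_u(A)$.
\end{proof}

For $\alpha\in\Ans_u(A)$, let $P_u(\alpha,A)$ be the probability that $\Sample(u,A)$ returns $\alpha$, and let
\[
 r_u(\alpha,A)=g_u(A)\,P_u(\alpha,A).
\]
With exact sketches this would be $1$. It controls the counting error as well as the sampling error, because
\begin{equation}\label{eq:sum}
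 \sum_{\alpha\in\Ans_u(A)}r_u(\alpha,A)=g_u(A).
\end{equation}

We fix notation for an answer $\alpha=(\rho,\alpha',\alpha'')\in\Ans_u(A)$ of an inner gate, with $\rho=(u',u'',\circ)$. We abbreviate $f_{u'},g_{u'},r_{u'}$ by $f',g',r'$, and likewise for $u''$. Let $(B_j,w_j)$ range over the items of $K_{u''}$, and put
\[
 A_j=A/B_j,\qquad A''=\beta(\alpha')\backslash A,\qquad J=\{j\mid B_j\text{ meets }A''\},\qquad\pi_j=\frac{w_j}{g''(A'')} .
\]
Then $\sum_{j\in J}\pi_j=1$. By~\eqref{eq:res}, $j\in J$ if and only if $\alpha'\in\Ans_{u'}(A_j)$.

\begin{lem}\label{lem:rec}
We have $\displaystyle G_u(A)\,P_u(\alpha,A)=\Bigl(\sum_{j\in J}\pi_j\,r'(\alpha',A_j)\Bigr)\,r''(\alpha'',A'')$.
\end{lem}

\begin{proof}
By~\eqref{eq:res}, Line~\ref{line:pick} chooses the rule $\rho$ and the right item $j$ with probability $w_jg'(A_j)/G_u(A)$. The first recursive call can then return $\alpha'$ only if $j\in J$. Therefore
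\[
 P_u(\alpha,A)=\sum_{j\in J}\frac{w_j\,g'(A_j)}{G_u(A)}\cdot\frac{r'(\alpha',A_j)}{g'(A_j)}\cdot\frac{r''(\alpha'',A'')}{g''(A'')}.\qedhere
\]
\end{proof}

\subsection{Bounding the Error by the Height}\label{sec:error}

The next lemma is the core of the article.

\begin{lem}\label{lem:key}
Let $u$ have height at most $i$, where $i\le h$. For every test $A$ and every $\alpha\in\Ans_u(A)$, we have $r_u(\alpha,A)\in f_u(A)^{\pm4\eta i}$.
\end{lem}

\begin{proof}
At input gates, $r_u=1$. Assume the claim for some $i<h$, and let $a=4\eta i$. Since $\eta\le1/(16h^2)$, we have $a\le1$ and $a^2\le\eta$. By~\eqref{eq:sum}, all gates of height at most $i$ satisfy
\begin{equation}\label{eq:hyp}
 f^{1-a}\le g\le f^{1+a}
\end{equation}
on every test with $f>0$, and $g=0$ on the other tests.

Let $u$ be an inner gate of height at most $i+1$, let $N=f_u(A)$, and use the notation introduced before Lemma~\ref{lem:rec}. Let
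\[
 \mu=\sum_{j\in J}\pi_jf'(A_j)
\]
be the average number of answers of the left call.

\emph{Step 1: we show $\mu\,f''(A'')\le N^{1+2a}$.}
Consider the pairs of an object $\gamma\in\Omega_{u'}$ and an item $j$ of $K_{u''}$ such that $\beta(\gamma)\circ B_j$ meets $A$. We count them with weight $w_j$ in two ways, and then apply~\eqref{eq:hyp}:
\[
 \sum_jw_jf'(A_j)=\sum_{\gamma\in\Omega_{u'}}g''(\beta(\gamma)\backslash A)\le\sum_{\gamma\in\Omega_{u'}}f''(\beta(\gamma)\backslash A)^{1+a}\le N^{1+a}.
\]
The last inequality holds because $\sum_\gamma f''(\beta(\gamma)\backslash A)$ counts the answers that use the rule $\rho$, and so is at most $N$. Restricting the first sum to $J$ gives $\mu\,g''(A'')\le N^{1+a}$. By~\eqref{eq:hyp}, we also have $f''(A'')/g''(A'')\le f''(A'')^a\le N^a$. Multiplying these two inequalities proves the step.

\emph{Step 2: the error before sparsification.}
On the positive reals, $t\mapsto t^a$ is concave and $t\mapsto t^{-a}$ is convex. Jensen's inequality and the induction hypothesis give
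\[
 \mu^{-a}\le\sum_{j\in J}\pi_jf'(A_j)^{-a}\le\sum_{j\in J}\pi_j\,r'(\alpha',A_j)\le\sum_{j\in J}\pi_jf'(A_j)^a\le\mu^a .
\]
Also $r''(\alpha'',A'')\in f''(A'')^{\pm a}$. By Lemma~\ref{lem:rec} and Step 1,
\begin{equation}\label{eq:before}
 G_u(A)\,P_u(\alpha,A)\in\bigl(\mu f''(A'')\bigr)^{\pm a}\subseteq N^{\pm(a+2a^2)} .
\end{equation}

\emph{Step 3: the error of sparsification.}
If $N=1$, then $P_u(\alpha,A)=1$, and~\eqref{eq:before} gives $G_u(A)=1$. By~\eqref{eq:good}, $g_u(A)=1$, so $r_u(\alpha,A)=1$. If $N\ge2$, then
\[
 g_u(A)/G_u(A)\in[1-\eta,1+\eta]\subseteq2^{\pm2\eta}\subseteq N^{\pm2\eta}.
\]
Hence $r_u(\alpha,A)\in N^{\pm(a+2a^2+2\eta)}$, and $a+2a^2+2\eta\le4\eta(i+1)$.
\end{proof}

\subsection*{Wrap-Up}

Part (a) of Theorem~\ref{thm:sketch} follows from Lemma~\ref{lem:reduce} and the discussion after it. Part (b) follows from Lemmas~\ref{lem:support} and~\ref{lem:key} together with~\eqref{eq:sum}. Part (c) follows from $P_u=r_u/g_u$ and the implementation of Line~\ref{line:pick}. Parts (b) and (c) use only~\eqref{eq:good}. They need no independence between sketches, so a sketch can be shared by several gates and kept across updates.

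\section{Counting and Sampling under Updates}\label{sec:dynamic}

We now apply the framework to a changing tree. Let $n$ be a given upper bound on $|T|$ at all times. The preprocessing and each update may \emph{fail}, meaning that they produce a sketch that is not good. Each does so with probability at most $\delta$, conditioned on everything that happened before. This holds even if the updates are chosen by an adversary who can read the whole data structure. The guarantees below hold as long as no failure has occurred.

\begin{thm}\label{thm:main}
For an automaton $M$ and a tree $T$, there is a data structure with preprocessing time $|T|\cdot\tau$ and worst-case update time $\tau$, where
\[
 \tau=\poly(|M|,\log n,1/\eps,\log(1/\delta)).
\]
It reports whether $N=|M(T)|$ is zero. If $N\ge1$, it provides
\begin{enumerate}
\item[(a)] an estimate $\widehat N\in N^{1\pm\eps}$, and
\item[(b)] independent random answers $\alpha$, each in expected time $\tau\cdot(1+\E|\alpha|)$, where every answer has probability in $N^{-1\pm\eps}$.
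\end{enumerate}
\end{thm}

\begin{thm}\label{thm:arity}
Suppose that all answers have size at most $k$ at all times. Then there is a data structure with preprocessing time $|T|\cdot\tau$ and worst-case update time $\tau$, where
\[
 \tau=\poly(|M|,k,\log n,1/\eps,\log(1/\delta)),
\]
that provides
\begin{enumerate}
\item[(a)] an estimate $\widehat N$ with $(1-\eps)N\le\widehat N\le(1+\eps)N$,
\item[(b)] independent, exactly uniform answers in expected time $\tau$ each, if $N\ge1$, and
\item[(c)] an enumeration of $M(T)$ in uniformly random order with expected delay $\tau$.
\end{enumerate}
\end{thm}

\subsection{The Circuit of a Formula}\label{sec:circuit}

We separate blank from non-blank annotations, as in the homogenization of~\cite{ABMN}. Each node $v$ of the formula gets two gates, whose signatures are those of runs on $T_v$.
\begin{itemize}
\item The gate $v^0$ is an input gate. Its only object is the all-blank annotation of $T_v$. For an inner node $v$, we compute its behavior by composing those stored at the children.
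\item If $v$ is a leaf, $v^1$ is an input gate with the $|\Gamma|-1$ non-blank annotations of that node. If $v$ has children $y$ and $z$, then $v^1$ is an inner gate with the rules $(y^0,z^1,\circ)$, $(y^1,z^0,\circ)$, and $(y^1,z^1,\circ)$, where $\circ$ belongs to the operation at $v$.
\end{itemize}
By induction, the objects of $v^1$ correspond bijectively to the annotations of $T_v$ that are not all blank, and the correspondence preserves behaviors.

Finally, let $e$ be an input gate with one object, of behavior $\{*\}$. For the root $v$ of the formula, we add a gate $\mathsf{top}$ with the rules $(v^0,e,\circ)$ and $(v^1,e,\circ)$, where $x\circ*=x$. For $A_F=\{(q_I,q_F)\}$, the set $\Ans_{\mathsf{top}}(A_F)$ is then $M(T)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We maintain the formula of Theorem~\ref{thm:formula}, its circuit, and a sketch for every gate. We can take $D=|Q|^4$, $b=|\Gamma|+3$, and $h=\lceil10\log n\rceil+2$. We choose
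\[
 \eta=\min\Bigl\{\frac{\eps}{8h},\frac1{16h^2}\Bigr\}
\]
and run $\Reduce$ with failure probability $\delta/n$. The preprocessing computes all sketches bottom-up.

An update changes the formula in time $\cO(\log n)$. So only $\cO(\log n)$ formula nodes are created or change their label or children. We recompute the gates of these nodes and of all their ancestors bottom-up, and then $\mathsf{top}$, always with fresh coins. These are $\cO(\log^2n)$ gates. Any other node keeps its entire subformula and all sketches in it, so its sketch remains good. The circuit has at most $n$ inner gates. By Theorem~\ref{thm:sketch}(a), each operation therefore fails with conditional probability at most $\delta$.

We set $\widehat N=g_{\mathsf{top}}(A_F)$, written as a sum of powers of two, and we sample by $\Sample(\mathsf{top},A_F)$. Theorem~\ref{thm:sketch}(b) and (c) give the claimed accuracy.

If the sampler calls an inner gate $v^1$, then $v$ is an ancestor of a leaf that is non-blank in the output $\alpha$. So there are at most $1+h|\alpha|$ calls at inner gates, and the number of calls at input gates is larger by one. Conditioned on the execution before it, each call has polynomial expected cost of its own. Summing over the calls gives the bound in (b).
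\end{proof}

If $N\le2^L$ with $L\ge 1$, then $N^{\pm\eps/(2L)}\subseteq[1-\eps,1+\eps]$. Replacing $\eps$ by $\eps/(2L)$ gives the following.

\begin{cor}\label{cor:fpras}
If $N\le2^L$ at all times, then both errors in Theorem~\ref{thm:main} can be reduced to a factor $1\pm\eps$, at the cost of a factor $\poly(L)$ in $\tau$.
\end{cor}

There are at most $(n|\Gamma|+1)^k$ annotations of size at most $k$. We may assume $k\ge1$ and set $L=k\log(n|\Gamma|+1)$ for the rest of this section. Corollary~\ref{cor:fpras} then proves Theorem~\ref{thm:arity}(a).

\subsection{Sampling Exactly Uniformly}

We remove the remaining bias by rejection, following Jerrum, Valiant, and Vazirani~\cite{JVV}. Computing $P_u(\alpha,A)$ would require a sum over all temporary partners at all levels. We use a quantity that depends only on the actual execution. Let $R$ be the product of the ratios $g_{\tilde u}(\tilde A)/G_{\tilde u}(\tilde A)$ over all its calls $(\tilde u,\tilde A)$ at inner gates.

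\begin{lem}\label{lem:unbiased}
For an execution of $\Sample(u,A)$ and every $\alpha\in\Ans_u(A)$,
\[
 \E\bigl[\mathbf 1[\text{the output is }\alpha]\,/\,R\bigr]=1/g_u(A).
\]
\end{lem}

\begin{proof}
At an input gate, $R=1$ and the output is uniform. At an inner gate we condition on the rule and the right item, as in Lemma~\ref{lem:rec}. The second recursive call depends on the first only through $\alpha'$. By induction, the expectation equals
\[
 \frac{G_u(A)}{g_u(A)}\sum_{j\in J}\frac{w_j\,g'(A_j)}{G_u(A)}\cdot\frac1{g'(A_j)}\cdot\frac1{g''(A'')}=\frac1{g_u(A)}\sum_{j\in J}\pi_j=\frac1{g_u(A)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arity}(b)]
An execution of $\Sample(\mathsf{top},A_F)$ has at most $t=1+hk$ calls at inner gates. We additionally require $\eta\le1/(2t)$. Then~\eqref{eq:good} gives $1/2\le R\le2$. We accept the output with probability $1/(2R)$, and otherwise repeat. Each round accepts with probability at least $1/4$. By Lemma~\ref{lem:unbiased}, a round accepts each answer with the same probability $1/(2g_{\mathsf{top}}(A_F))$. So the result is uniform.

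It remains to compute $R$ exactly. Consider any call $(u,A)$ of the execution. By Lemma~\ref{lem:key}, it returns each of its answers with positive probability, and the result becomes part of an answer in $M(T)$. All its answers therefore have size at most $k$, and $f_u(A)\le2^L$. By Theorem~\ref{thm:sketch}(b) and~\eqref{eq:good}, $g_u(A)$ and $G_u(A)$ are integers with $\cO(L)$ bits. Thus $R$ is a fraction with $\cO(tL)$ bits, and the acceptance decision takes expected polynomial time.
\end{proof}

\subsection{Enumerating in Random Order}

Sampling until a new answer appears is fast while at least half of the answers remain. We use this time to list all answers in the background.

\begin{proof}[Proof of Theorem~\ref{thm:arity}(c)]
We first describe a deterministic enumeration with polynomial delay. A faster one is given in~\cite{ABMN}. Let $Z_u$ be the union of the sets in $K_u$. By Lemma~\ref{lem:support}, applied to singleton tests, $Z_u$ is the union of the behaviors of all objects of $u$.

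At an input gate, $\Enum(u,A)$ lists $\Ans_u(A)$. At an inner gate, it goes through the rules $\rho=(u',u'',\circ)$ for which $Z_{u'}\circ Z_{u''}$ meets $A$. For each result $\alpha'$ of $\Enum(u',A/Z_{u''})$, and each result $\alpha''$ of $\Enum(u'',\beta(\alpha')\backslash A)$, it produces $(\rho,\alpha',\alpha'')$.

By~\eqref{eq:res}, the objects $\alpha'$ considered are exactly those that extend to an answer by the rule $\rho$. So each answer appears once, and no recursive call is empty. Between two outputs, each call that belongs to the previous answer is resumed at most once, and each newly started call belongs to the next answer. The delay is therefore that of $\cO(hk)$ calls.

We now produce the random order. We keep the answers already output in a balanced search tree. We also keep a \emph{pool} of the answers that $\Enum$ has produced but that have not been output. The pool is an array indexed by a second search tree, which allows insertion, deletion, and uniform choice. Each operation takes $\cO(L)$ comparisons.

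Before the $i$-th output, we advance $\Enum(\mathsf{top},A_F)$ until it has produced $2i$ answers or has terminated. If it has not terminated, then $N\ge2i$. We draw uniform answers until one has not been output yet, which takes at most two draws in expectation. If it has terminated, the pool consists of exactly the remaining answers. We choose one uniformly, or stop if there is none. In both cases the next output is uniform among the remaining answers.
\end{proof}

\section{Compressed and Parallel Counting}\label{sec:static}

\subsection{Compressed Trees}

A \emph{compressed formula} is a formula stored as a directed acyclic graph, so that subformulas can be shared. It is also called a forest straight-line program~\cite{LS}. With $s$ nodes, it can describe a tree of size exponential in $s$.

\begin{thm}\label{thm:slp}
Given $M$ and a compressed formula with $s$ nodes for a tree $T$, one can decide whether $N=|M(T)|$ is zero, and otherwise compute $\widehat N\in N^{1\pm\eps}$. The time is $\poly(|M|,s,1/\eps,\log(1/\delta))$ and the error probability is at most $\delta$.
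\end{thm}

\begin{proof}
We apply the construction of Section~\ref{sec:circuit} to the graph. An object chooses its two parts separately even when they come from the same gate. So the objects of $\mathsf{top}$ are still the annotations of $T$. The height and the number of inner gates are at most $s+1$. We apply Theorem~\ref{thm:sketch} with $h=s+1$, $\eta=\min\{\eps/(4h),1/(16h^2)\}$, and failure probability $\delta/(s+1)$.
\end{proof}

\subsection{Counting Accepted Trees in Parallel}

The framework also gives a short proof of the static schemes of~\cite{ACJRa,ACJRb}, in which the shape of the tree is not fixed, and it makes them parallel. We have not seen the parallel bound stated. However, the scheme of~\cite{MdCb} also uses depth reduction and may parallelize as well.

\begin{thm}
Given an automaton with $|\Gamma|=1$, and $n$ and $1/\eps$ in unary, the number of accepted trees with $n$ nodes can be approximated within a factor $1\pm\eps$, with probability at least $3/4$, by a randomized parallel algorithm of polylogarithmic depth and polynomial work.
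\end{thm}

This includes automata on strings and on ranked trees, which translate into stepwise automata of polynomial size.

\begin{proof}
We use the curry encoding~\cite{CNT}. A single node is encoded by a leaf. Any other tree is encoded by a binary node $\langle t',t''\rangle$, where $t''$ encodes the last subtree of the root and $t'$ encodes the rest. This is a bijection between trees with $n$ nodes and full binary trees with $n$ labeled leaves. The automaton evaluates the encoding bottom-up, using $\init$ at leaves and $\Delta$ at binary nodes. It accepts if the root can receive a state in $A=\{q\mid(q_I,q,q_F)\in\Delta\}$.

Let $\cT_j$ be the set of full binary trees with $j$ labeled leaves. Let $\cC_j$ be the set of those with $j$ labeled leaves and one further leaf, a hole. We use a standard balanced decomposition, in the style of~\cite{VSBR}. Square brackets denote substitution for the hole:
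\begin{align*}
 \cT_j&=\bigsqcup_{\substack{m+i+i'=j,\ 0\le m<j/2\\1\le i,i'\le j/2}}\cC_m[\langle\cT_i,\cT_{i'}\rangle]&&(j\ge2),\\
 \cC_j&=\bigsqcup_{\substack{m+i+m'=j,\ 0\le m<j/2\\i\ge1,\ 0\le m'\le j/2}}\bigl(\cC_m[\langle\cT_i,\cC_{m'}\rangle]\sqcup\cC_m[\langle\cC_{m'},\cT_i\rangle]\bigr)&&(j\ge1).
\end{align*}
Each element has exactly one such decomposition. In the first line, the displayed binary node is the lowest node with more than $j/2$ leaves below it. In the second line, it is the first node on the path from the root to the hole at which the subtrees passed so far, including its own side subtree, have at least $j/2$ leaves.

We turn these equations into a circuit with input gates $\cT_1$ and $\cC_0$. The behavior of a tree is its set of possible root states. The behavior of a context is its set of possible pairs of states at the hole and the root. One more input gate has a single object with behavior $\Delta$ and represents the binary node. Each term above is then built by a constant number of rules, which match and forget states in tuples of at most three states. The circuit has polynomial size. Its height is $\cO(\log n)$, because the index halves within a constant number of levels.

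The count is $f_{\cT_n}(A)\le(4|\Sigma|)^n$. By Theorem~\ref{thm:sketch}, inverse polynomial values of $\eta$ and $\delta$ give the required accuracy and confidence. Since $2^h$ is polynomial in $n$, all weights have polynomially many bits. Forming a product list and running $\Reduce$ need only independent operations on items, iterated sums and minima, and prefix sums. These have polylogarithmic depth. We process all gates of one height in parallel.
\end{proof}

\section{Limits on the Accuracy}\label{sec:limits}

Approximation is needed even for unary queries, for which static exact counting is easy. The orthogonal vectors hypothesis concerns two sets of $m$ vectors in $\{0,1\}^d$. It states that, for every $\gamma>0$, no randomized algorithm decides in time $m^{2-\gamma}\poly(d)$ whether some vector of the first set is orthogonal to some vector of the second. It follows from the randomized strong exponential time hypothesis~\cite{Wil}.

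\begin{prop}
Under the orthogonal vectors hypothesis, there are no $c\ge1$ and $0<\gamma<1$ such that the exact number of answers of a unary query can be maintained under relabelings with preprocessing time $(|T|\,|M|)^c$, update time $|T|^{1-\gamma}|M|^c$, and error probability $1/3$ per reported count.
\end{prop}

\begin{proof}
Split the first set into groups of at most $\ell=\lceil m^{1/(2c)}\rceil$ vectors. For each group, build a tree with a root and $\cO(\ell d)$ leaves. The first $d$ leaves describe a vector $y$: leaf $j$ has label $j'$ if $y_j=1$, and a filler label otherwise. For each vector $x$ of the group there follows a block. It consists of a marker leaf and one leaf with label $j$ for each $j$ with $x_j=1$.

An automaton of size $\cO(d)$ guesses a label $j'$ among the first $d$ leaves and selects the marker of one block that contains $j$. Its answers correspond to the vectors of the group that are not orthogonal to $y$. For each $y$ in the second set, $d$ relabelings and an exact count thus decide whether the group contains a vector orthogonal to $y$. We take the majority over $\cO(\log m)$ independent copies. The total time is
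\[
 \cO(m/\ell)\cdot(\ell^c+m\,\ell^{1-\gamma})\cdot\poly(d,\log m)\le\bigl(m^{3/2}+m^{2-\gamma/(2c)}\bigr)\poly(d,\log m),
\]
which contradicts the hypothesis.
\end{proof}

For set variables, an error that depends on $N$ is unavoidable for any method that also handles shared subformulas.

\begin{prop}\label{prop:hard}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm computes, from $M$ and a compressed formula for $T$, a floating-point number within a factor $2$ of $|M(T)|$.
\end{prop}

\begin{proof}
Let $\varphi$ be a DNF formula with $\ell$ variables. Let $T$ consist of a root with $z=2^{\ell+1}$ blocks of leaves, each labeled $1,\dots,\ell$. By repeated doubling, $T$ has a compressed formula of size $\cO(\ell)$. Let $\Gamma=\{0,1\}$. The automaton checks that the root is blank and that the annotation of every block satisfies $\varphi$, by guessing one term per block.

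If $\varphi$ is a tautology, then $N=2^{\ell z}$. Otherwise $N\le(1-2^{-\ell})^z\,2^{\ell z}\le e^{-2}2^{\ell z}<2^{\ell z}/4$. An estimate within a factor $2$ distinguishes these cases, and DNF tautology is coNP-complete.
\end{proof}

\section{Concluding Remarks and Further Directions}

For queries with free node variables, enumeration, approximate counting, and uniform sampling on trees are now all possible with polylogarithmic update time and polynomial dependence on a nondeterministic automaton. We made no attempt to optimize the polynomial, and its degree is high. Sampling from the product list without constructing it would be a first step towards a practical version.

For set variables, we obtain a factor $1\pm\eps$ only with update time polynomial in $\log N$, which can be linear in $n$. We do not know whether this is necessary for the updates considered here. Proposition~\ref{prop:hard} does not settle the question, because these updates cannot copy subtrees.

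The closing question of~\cite{KMN} asks for shallow representations of dynamic graphs of bounded treewidth. Korhonen~\cite{Kor} maintains tree decompositions of logarithmic depth in amortized logarithmic time. Theorem~\ref{thm:sketch} needs only small height and composable behaviors. We therefore expect it to give approximate counting for nondeterministic dynamic programs on such graphs as well, but we have not worked this out.

\end{document}
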